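\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\haus}{{\mathcal H}}
\newcommand{\hausk}{{\mathcal H}^2}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{\textbf{THEOREM}}[section]
\newtheorem{lemma}[theorem]{\textsc{Lemma}}
\newtheorem{proposition}[theorem]{\textsc{Proposition}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\textsc{Definition}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[Uniformization of reciprocal surfaces]{A short proof of the
uniformization theorem for reciprocal metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification.} Primary 30L10,
Secondary 30C65, 28A75.}

\begin{abstract}
Rajala proved that a metric plane of locally finite Hausdorff $2$-measure is
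quasiconformally equivalent to a Euclidean domain exactly when it is
reciprocal. We give a short proof of this theorem from classical tools. Like
Ntalampekos and Romney, we obtain the parametrization as a limit of conformal
maps onto polyhedral surfaces. The new ingredient is an elementary construction
of such surfaces, which does not require a geodesic triangulation of the space:
we color the vertices of a Euclidean grid and bound the area by Euler's formula.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $X$ be a metric space homeomorphic to the plane, with locally finite
Hausdorff $2$-measure. Rajala \cite{Ra} showed that $X$ admits a quasiconformal
(QC) homeomorphism onto a planar domain if and only if it is \emph{reciprocal}.
This means that the product of the two moduli of a quadrilateral is bounded
above and below, and that points have zero capacity. The theorem implies the
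quasisymmetric uniformization theorem of Bonk and Kleiner \cite{BK}. See
\cite{Nt} for a survey.

The proof in \cite[Sections 3--13]{Ra} builds the map by hand from an energy
minimizer and a conjugate function. Much of the work goes into their continuity,
the structure of the level sets, and the injectivity of the resulting map.

Later proofs go in the opposite direction and have two steps. The first step
produces a \emph{weakly QC} map from a planar domain onto $X$, that is, a map
with connected fibers that satisfies one of the two modulus inequalities. The
second step uses reciprocality to show that this map is a QC homeomorphism. Meier
and Wenger \cite[Section 3]{MW} observed that the second step follows from
arguments in \cite{LW} and \cite[Section 11]{Ra}. The difficulty lies in the
first step. For locally geodesic spaces it was carried out in \cite{MW} by
solving Plateau's problem; see \cite{MVW} for a further development of the
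variational method. Ntalampekos and Romney carried it out for length spaces in
\cite{NR1} and in general in \cite{NR2}. They approximate $X$ by polyhedral
surfaces of controlled area, uniformize these, and pass to a limit.

The approach of \cite{NR1,NR2} is the closest to ours. Its polyhedral surfaces
are obtained from a decomposition of $X$ into geodesic triangles, due to Creutz
and Romney \cite{CR}, together with a bi-Lipschitz embedding theorem for metric
triangles, a polyhedral filling of each triangle, and a Besicovitch inequality.
If $X$ is not a length space, then the decomposition and the area estimate have
to be redone for an intrinsic distance that can be infinite and discontinuous.

We replace this part of the theory by three observations.
\begin{itemize}
\item For small $r$, every point is contained in or surrounded by an intrinsic
ball of radius $r$ whose double has area at least $r^2/2$. So a region of area
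$A$ is covered by $O(A/r^2)$ intrinsic balls of radius $5r$ with their holes
filled in.
\item These balls can serve as colors for the vertices of a very fine Euclidean
triangular grid, in such a way that each color class is connected. By Euler's
formula, only $O(A/r^2)$ triangles have three different colors, however fine the
grid is.
\item Give an edge length $40r$ if its endpoints have different colors, and
length almost zero otherwise. The resulting polyhedral surface has area $O(A)$,
and its lengths dominate the distances in $X$ up to a small error.
\end{itemize}
The rest of the proof also becomes shorter. The polyhedral metrics are defined on
$X$ itself, and we need only the one-sided comparison just stated. There is thus
no Gromov--Hausdorff convergence, and a single limit on the sphere gives the
global map without any study of boundary behavior. One lemma then yields both
modulus inequalities.

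Several of the ideas are borrowed. The overall scheme and the equicontinuity
argument follow \cite{NR1,NR2}. Section \ref{invsection} adapts
\cite[Theorem 3.6]{LW} and \cite[Proposition 3.1]{MW}. The estimate in Section
\ref{qcsection} is that of \cite[Proposition 11.1]{Ra}, used as in
\cite[Proposition 3.3]{MW}; compare also \cite{Wi}. Cutting off the thin parts of
a space and counting balls in the rest goes back to Gromov \cite{Gr}. Nets and
Voronoi cells are a standard way to discretize a surface, cf.\ \cite{BK,CHM}. The
coarea inequality is applied to functions defined by chains in \cite{EP}. We
prove everything that we use from these sources.

\subsection{Definitions}

From now on $X=(X,d)$ is a metric space homeomorphic to $\R^2$ whose compact
subsets have finite Hausdorff measure $\hausk$. We normalize $\hausk$ to agree
with Lebesgue measure in the Euclidean plane $\R^2=\C$. Open and closed balls in
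$X$ are written $B(x,r)$ and $\overline B(x,r)$. The following definitions are
those of \cite{Ra}.

\begin{definition}
A Borel function $\rho\geq 0$ is \emph{admissible} for a path family $\Gamma$ if
$\int_\gamma\rho\,ds\geq 1$ whenever $\gamma\in\Gamma$ is locally rectifiable.
The \emph{modulus} $\modu(\Gamma)$ is the infimum of $\int\rho^2\,d\hausk$ over
admissible $\rho$. We write $\modu(E,F;G)$ for the modulus of the family of paths
in $G$ from $E$ to $F$.
\end{definition}

\begin{definition}
A homeomorphism $f$ from $X$ onto a domain $\Omega\subset\R^2$ is
\emph{$K$-QC} if all path families $\Gamma$ in $X$ satisfy
$K^{-1}\modu(\Gamma)\leq\modu(f\Gamma)\leq K\modu(\Gamma)$.
\end{definition}

\begin{definition}
The space $X$ is \emph{reciprocal} if the following holds for some
$\kappa\geq1$. Every closed topological square $Q\subset X$, with consecutive
sides $\zeta_1,\dots,\zeta_4$, satisfies
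\begin{align}
\label{upper}
\modu(\zeta_1,\zeta_3;Q)\cdot\modu(\zeta_2,\zeta_4;Q)&\leq\kappa,\\
\label{lower}
\modu(\zeta_1,\zeta_3;Q)\cdot\modu(\zeta_2,\zeta_4;Q)&\geq\kappa^{-1},
\end{align}
and every ball $B(a,R)\neq X$ satisfies
\begin{equation}
\label{point}
\lim_{r\to0}\modu\big(\overline B(a,r),X\setminus B(a,R);\overline B(a,R)\big)=0.
\end{equation}
\end{definition}

\subsection{Main Results}

Our goal is the main theorem of \cite{Ra}.

\begin{theorem}[\cite{Ra}, Theorem 1.4]
\label{main}
The space $X$ is reciprocal if and only if it admits a QC homeomorphism $f$ onto
a domain $\Omega\subset\R^2$.
\end{theorem}

The construction of $f$ uses only \eqref{upper} and \eqref{point}, and gives a
$(2\cdot10^6\kappa)$-QC map. It rests on the next theorem, in which $X$ need not
be reciprocal. This is a version of the planar case of
\cite[Theorem 1.2]{NR2}, where the sharp constant $4/\pi$ is obtained.
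Throughout, $K_0=2800$.

\begin{theorem}
\label{weak}
There are an open set $\Omega\subset\R^2$ and a continuous, proper surjection
$h:\Omega\to X$ with connected fibers such that
\begin{equation}
\label{weakineq}
\modu(\Gamma)\leq K_0\modu(h\Gamma)
\quad\text{for every path family $\Gamma$ in $\Omega$.}
\end{equation}
\end{theorem}

\subsection{Organization of the paper}

Sections \ref{ballsection}, \ref{colorsection} and \ref{approxsection} contain
the three observations above, in that order. In Section \ref{limitsection} we
pass to the limit and prove Theorem \ref{weak}. Reciprocality enters only after
that. Condition \eqref{point} makes $h$ injective (Section \ref{invsection}), and
condition \eqref{upper} gives the second modulus inequality (Section
\ref{qcsection}). Section \ref{remarks} contains comments on the proof.

Besides textbook analysis and plane topology, the construction of $f$ uses the
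classical facts (A)--(C) stated in Section \ref{ballsection}, and the
uniformization theorem for Riemann surfaces homeomorphic to the sphere.

\section{Existence of balls with large area}
\label{ballsection}

We fix a homeomorphism of $X$ with $\C$ and regard $d$ as a metric on $\C$ that
induces the usual topology. Lengths and Hausdorff measures in $X$ refer to $d$.
In contrast, $|x-y|$, the distance $\dist$ between sets, the closed disk $D(x,r)$
and the closed neighborhood $N_r(A)$ are always Euclidean.

The \emph{hull} $\widehat E$ of a compact set $E\subset\C$ is the union of $E$
and the bounded components of $\C\setminus E$. It is compact, it lies in every
closed disk containing $E$, and $\partial\widehat E\subset E$. Also,
$E\subset\widehat F$ implies $\widehat E\subset\widehat F$. We use the following
classical results.
\begin{itemize}
\item[(A)] If $u$ is a real $1$-Lipschitz function on a Borel set $A\subset X$,
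then $\int_\R^*\haus^1(u^{-1}(t))\,dt\leq\frac4\pi\hausk(A)$, where $\int^*$ is
the upper integral. This is Eilenberg's inequality
\cite[Proposition 3.1.5]{AT}.
\item[(B)] If $G\subset X$ is a continuum and $\haus^1(G)<\infty$, then any two
points of $G$ are joined by a path of length at most $\haus^1(G)$
\cite[Proposition 15.1]{Se}.
\item[(C)] If $F\subset\C$ is compact and $x\in\widehat F$, then
$x\in\widehat G$ for some component $G$ of $F$
\cite[Chapter V, Theorem 14.3]{Ne}.
\end{itemize}

Let $\ell(x,y)\in[0,\infty]$ be the infimum of the lengths of the paths from $x$
to $y$. We define the \emph{intrinsic ball}
$$
L(x,t)=\{y\in X:\ \ell(x,y)\leq t\},
$$
which may be a single point, and write $\widehat L(x,t)$ for its hull. A
\emph{$\delta$-chain} is a finite sequence in $X$ whose consecutive points have
$d$-distance at most $\delta$. Its length is the sum of these distances.

\begin{lemma}
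\label{chains}
Let $x_k\to x$, $y_k\to y$, $\delta_k\to0$ and $t_k\to t<\infty$. Suppose that
$x_k$ and $y_k$ are joined by a $\delta_k$-chain of length at most $t_k$, and
that these chains lie in a fixed compact set. Then $x$ and $y$ are joined by a
path of length at most $t$.
\end{lemma}

\begin{proof}
Parametrize the $k$th chain proportionally to length by a step function
$\gamma_k:[0,1]\to X$, so that
$d(\gamma_k(s),\gamma_k(s'))\leq t_k|s-s'|+\delta_k$. A subsequence converges at
every rational $s$, and the limit extends to a $t$-Lipschitz path from $x$ to
$y$.
\end{proof}

The lemma also applies to paths in place of chains, by sampling. Hence, if
$\overline B(x,t')$ is compact for some $t'>t$, then $L(x,t)$ is a continuum, and
each of its points is joined to $x$ by a shortest path.

The next proposition substitutes for a lower bound on the areas of balls.

\begin{proposition}
\label{thick}
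Let $z\in X$ and $r,\theta>0$. Suppose that
$\overline B(x,6r)\subset D(x,\theta)$ for every $x\in D(z,2\theta)$. Then there
is $x\in D(z,\theta)$ such that
$$
z\in\widehat L(x,r)\quad\text{and}\quad\hausk(L(x,2r))\geq r^2/2.
$$
\end{proposition}

\begin{proof}
The balls in the hypothesis are compact. Let
$$
M=\{x\in D(z,2\theta):\ z\in\widehat L(x,r)\}.
$$
Then $z\in M\subset D(z,\theta)$. Moreover, $M$ is closed. Indeed, let $x_k\in M$
and $x_k\to x$. Every path from $z$ to $\C\setminus D(z,3\theta)$ meets each
$L(x_k,r)$, and so it meets $L(x,r)$ by Lemma \ref{chains}. Thus $x\in M$.

Choose $x\in M$ with the largest real part, and assume for a contradiction that
$\hausk(L(x,2r))<r^2/2$. Let $u_\delta(y)$ be the infimum of the lengths of the
$\delta$-chains from $x$ to $y$, truncated at $3r$. Then
$$
|u_\delta(y)-u_\delta(y')|\leq d(y,y')\quad\text{if }d(y,y')\leq\delta.
$$
The compact sets $A_\delta=\{u_\delta\leq2r\}\subset\overline B(x,2r)$ decrease
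to $L(x,2r)$ as $\delta\to0$, by Lemma \ref{chains}. Fix $\delta$ with
$\hausk(A_\delta)<r^2/2$. Divide $A_\delta$ into finitely many Borel sets of
$d$-diameter at most $\delta$, and apply (A) to each. This gives $t\in(r,2r)$
with $\haus^1(u_\delta^{-1}(t))<r$.

The compact set $u_\delta^{-1}(t)$ separates $x$ from $\infty$. By (C), it has a
component $G$ with $x\in\widehat G$. Since $u_\delta\leq r$ on the connected set
$L(x,r)$, that set misses $G$ and therefore lies in $\widehat G$. Hence
$z\in\widehat G$.

Now let $y\in G$. Then $y\in D(x,\theta)\subset D(z,2\theta)$, and
$G\subset L(y,r)$ by (B). So $z\in\widehat L(y,r)$. We have shown that
$G\subset M$. But $x\in\widehat G\setminus G$, so the horizontal ray going right
from $x$ meets $G$ at a point of larger real part. This contradicts the choice
of $x$.
\end{proof}

\section{Coloring of a triangular grid}
\label{colorsection}

By a \emph{grid} we mean a regular tiling of $\C$ by closed Euclidean equilateral
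triangles. In this section we transfer the geometry of $X$ at scale $r$ to a much
finer grid. We begin with a property of hulls.

\begin{lemma}
\label{nested}
If $E,F\subset\C$ are disjoint continua whose hulls intersect, then one of the
hulls contains the other.
\end{lemma}

\begin{proof}
The non-empty compact set $\widehat E\cap\widehat F$ has a boundary point, and
this point lies in $E\cap\widehat F$ or in $F\cap\widehat E$. In the first case
the connected set $E$ meets $\widehat F$ but not $\partial\widehat F$. So
$E\subset\widehat F$, and $\widehat E\subset\widehat F$. The second case is
symmetric.
\end{proof}

\begin{proposition}
\label{coloring}
Let $Q\subset X$ be a closed Euclidean disk, and let $\theta>0$. There are $r>0$,
points $x_1,\dots,x_m\in X$, a grid of side at most $\theta$, and a coloring $c$
of its vertices by $1,\dots,m$, with the following properties.
\begin{itemize}
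\item[(i)] The sets $L(x_i,2r)$ are pairwise disjoint,
$L(x_i,2r)\subset D(x_i,\theta)$, and $\hausk(L(x_i,2r))\geq r^2/2$.
\item[(ii)] The vertices of each color span a connected subgraph of the grid.
\item[(iii)] Every vertex $v\in Q$ satisfies $|v-x_{c(v)}|\leq3\theta$, and
adjacent vertices $v,w\in Q$ satisfy $d(x_{c(v)},x_{c(w)})\leq30r$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The points.} By compactness, there is $r>0$ such that
$\overline B(x,6r)\subset D(x,\theta)$ for all $x\in N_{2\theta}(Q)$. Call
$x\in N_\theta(Q)$ \emph{thick} if $\hausk(L(x,2r))\geq r^2/2$. Take a maximal
family of thick points $x_i$ for which the sets $L(x_i,2r)$ are pairwise
disjoint. It is finite because $\hausk(N_{2\theta}(Q))<\infty$, and it
satisfies (i).

Put $E_i=L(x_i,5r)$. By maximality, for every thick $x$ the set $L(x,r)$ lies in
some $E_i$. So the hulls $\widehat E_i$ cover $Q$, by Proposition \ref{thick}.
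Whenever one of these hulls is contained in another, discard its index. Repeating
this, we are left with points $x_1,\dots,x_m$ whose hulls cover $Q$ and are not
nested. By Lemma \ref{nested}, two of these hulls can meet only if the
corresponding sets $E_i$ meet. Hence there is $0<\eta<\theta$ such that
\begin{equation}
\label{near}
\dist(\widehat E_i,\widehat E_j)\leq7\eta
\quad\Longrightarrow\quad E_i\cap E_j\neq\emptyset
\quad\Longrightarrow\quad d(x_i,x_j)\leq10r.
\end{equation}

\emph{Disjoint continua.} Let $E=\bigcup_iE_i$. For $y\in E$, let $i(y)$ be the
least index $i$ that minimizes $\ell(y,x_i)$. If $i=i(y)$ and $y'$ lies on a
shortest path from $y$ to $x_i$, then $y'\in E_i$, and the triangle inequality
gives
\begin{equation}
\label{voronoi}
\ell(y',x_j)-\ell(y',x_i)\geq\ell(y,x_j)-\ell(y,x_i)\quad\text{for all }j.
\end{equation}
So $i(y')=i$. Choose a finite set $F\subset E$ that contains $x_1,\dots,x_m$ and
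satisfies $E\subset N_\eta(F)$. Join each $y\in F$ to $x_{i(y)}$ by a shortest
path, and let $T_i$ be the union of the paths with $i(y)=i$. The sets
$T_i\subset E_i$ are pairwise disjoint continua, and their union contains $F$.

\emph{The coloring.} Take a grid whose side is less than $\eta$ and less than
$\frac12\dist(T_i,T_j)$ for all $i\neq j$. Let $S_i$ consist of the vertices of
the triangles that meet $T_i$, and let $S=\bigcup_iS_i$. The sets $S_i$ are
pairwise disjoint, each spans a connected subgraph, and
\begin{equation}
\label{seeds}
S_i\subset N_\eta(E_i),\qquad E\subset N_{2\eta}(S).
\end{equation}
For a vertex $v$, let $c(v)$ be the least index $i$ that minimizes the graph
distance from $v$ to $S_i$. The vertices of $S_i$ have color $i$. As in
\eqref{voronoi}, all vertices on a shortest edge path from $v$ to $S_{c(v)}$ have
color $c(v)$. This proves (ii).

We claim that every vertex $v\in\widehat E_j$ satisfies
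\begin{equation}
\label{claim}
\dist(\widehat E_{c(v)},\widehat E_j)\leq7\eta.
\end{equation}
Follow a shortest edge path from $v$ to $S_{c(v)}$. Let $p$ be its endpoint, and
$v'$ its last vertex in $\widehat E_j$. By \eqref{seeds}, it suffices to show
that $|v'-p|\leq6\eta$. If $v'\neq p$, then the edge after $v'$ meets
$\partial\widehat E_j\subset E$, so $v'\in N_{3\eta}(S)$. Any two vertices are
joined by an edge path whose Euclidean length is at most twice their Euclidean
distance. Since the part of our path after $v'$ is a shortest edge path from $v'$
to $S$, we get $|v'-p|\leq6\eta$, and \eqref{claim} follows.

Finally, let $v\in Q$ be a vertex, and choose $j$ with $v\in\widehat E_j$. By
\eqref{claim} and \eqref{near}, the disks $D(x_j,\theta)$ and
$D(x_{c(v)},\theta)$ intersect. The first contains $v$, so
$|v-x_{c(v)}|\leq3\theta$. If $w\in Q\cap\widehat E_k$ is adjacent to $v$, then
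\eqref{near} applies to each of the pairs $(c(v),j)$, $(j,k)$ and $(k,c(w))$.
This proves (iii).
\end{proof}

We have no control over the number of triangles that meet $Q$. However, property
(ii) bounds the number of those with three colors.

\begin{lemma}
\label{euler}
Let $J\subset\{1,\dots,m\}$. At most $2\,\#J$ triangles have vertices of three
different colors, all belonging to $J$.
\end{lemma}

\begin{proof}
Take $t$ such triangles. Put a new vertex inside each and join it to the three
corners. For each $i\in J$, choose a finite tree in the grid that has color $i$
and contains all the corners of that color, and contract it to a point. The $3t$
new edges now form a simple bipartite planar graph with at most $t+\#J$ vertices.
By Euler's formula, such a graph has at most twice as many edges as vertices. So
$3t\leq2(t+\#J)$.
\end{proof}

\section{Approximate parametrizations}
\label{approxsection}

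We now turn the coloring into a conformal structure. Recall that an oriented
surface $P$ glued from Euclidean triangles is a Riemann surface. The charts are
local isometries away from the vertices, and $\zeta\mapsto\zeta^{2\pi/\alpha}$ at
a vertex of total angle $\alpha$. If $h:\C\to P$ is a conformal homeomorphism,
then the length element of $P$ pulls back to $g\,|dz|$ for a Borel function
$g\geq0$. That is, $h\circ\gamma$ has length $\int_\gamma g\,ds$ for every
rectifiable path $\gamma$, and $h(A)$ has area $\int_Ag^2\,d\hausk$ for every
Borel set $A$. See \cite[Section II.4]{Co} or \cite[Section 2.5]{NR1}.

\begin{proposition}
\label{approx}
Let $Q\subset X$ be a closed Euclidean disk, and let $0<\epsilon\leq1$. There are
a homeomorphism $h:\C\to X$ fixing $0$ and $1$, and a Borel function $g\geq0$ on
$\C$, such that
\begin{equation}
\label{length}
d(h(a),h(b))\leq\int_\gamma g\,ds+\epsilon
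\end{equation}
for every rectifiable path $\gamma$ in $h^{-1}(Q)$ with endpoints $a$ and $b$,
and
\begin{equation}
\label{area}
\int_{h^{-1}(A)}g^2\,d\hausk\leq K_0\hausk(N_\epsilon(A))+\epsilon
\end{equation}
for every compact $A\subset Q$. Here the domain of $h$ has the Euclidean metric.
\end{proposition}

\begin{proof}
Choose $0<\theta<\epsilon/5$ such that $d(x,y)\leq\epsilon/2$ whenever $y\in Q$
and $|x-y|\leq4\theta$. Apply Proposition \ref{coloring} to the disk $N_1(Q)$.
Let $\mathcal T$ be the finite set of triangles that meet $Q$. Their union is a
neighborhood of $Q$ contained in $N_1(Q)$. By (iii),
\begin{equation}
\label{close}
|y-x_{c(v)}|\leq4\theta
\quad\text{if $y\in Q$ lies in a triangle with vertex $v$.}
\end{equation}

Call an edge \emph{short} if its endpoints lie in $N_1(Q)$ and have the same
color, and \emph{long} otherwise. A triangle has $0$, $1$ or $3$ short edges.
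Give the long edges length $40r$ and the short edges length $\sigma\in(0,r)$, and
identify each triangle affinely with a Euclidean triangle having these side
lengths. This defines a polyhedral surface $P$ with the same underlying
topological space as $X$. We take $\sigma$ so small that the triangles of
$\mathcal T$ with a short edge have total area at most $\epsilon$ in $P$.

Outside a compact set, the length element of $P$ is a constant multiple of the
Euclidean one. So $P\cup\{\infty\}$ is a Riemann surface homeomorphic to the
sphere. By the uniformization theorem it is conformally equivalent to
$\widehat\C$, and we can choose the equivalence to fix $0$, $1$ and $\infty$. Let
$h:\C\to P$ be the resulting conformal map, and let $g$ be as above.

To prove \eqref{length}, set $\psi(v)=d(x_{c(v)},h(a))$ at the vertices, and
extend $\psi$ affinely to the triangles. By \eqref{close} and the choice of
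$\theta$,
$$
|\psi(y)-d(y,h(a))|\leq\epsilon/2\quad\text{for all }y\in Q.
$$
On a triangle of $\mathcal T$, the function $\psi$ oscillates by at most $30r$,
by (iii), and it is constant along short edges. A triangle of $P$ with no short
edge has width at least $20\sqrt3\,r>30r$ in every direction. A triangle with one
short edge has height at least $20\sqrt3\,r$ over that edge. On a triangle with
three short edges, $\psi$ is constant. So $\psi$ is $1$-Lipschitz on each
triangle of $\mathcal T$, in the flat metric given by $P$. Consequently
$\psi(h(b))-\psi(h(a))$ is at most the length of $h\circ\gamma$ in $P$, and
\eqref{length} follows.

To prove \eqref{area}, let $J$ be the set of colors of the vertices of the
triangles that meet $A$. By \eqref{close} and (i), the disjoint sets $L(x_i,2r)$,
$i\in J$, lie in $N_\epsilon(A)$. Hence
$\#J\leq2r^{-2}\hausk(N_\epsilon(A))$. A triangle of $\mathcal T$ with no short
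edge has three different colors, and its area in $P$ is
$400\sqrt3\,r^2<700r^2$. By Lemma \ref{euler}, the area of $A$ in $P$ is at most
$$
700r^2\cdot2\,\#J+\epsilon\leq2800\,\hausk(N_\epsilon(A))+\epsilon.
$$
This is \eqref{area}.
\end{proof}

\section{Existence of the limit map $h$}
\label{limitsection}

Here we prove Theorem \ref{weak}. Let $h_n$ and $g_n$ be given by Proposition
\ref{approx} with $Q=D(0,n)$ and $\epsilon=1/n$. Setting $h_n(\infty)=\infty$, we
view $h_n$ as a homeomorphism of $\widehat\C$ that fixes $0$, $1$ and $\infty$.
Let $q$ be the chordal metric of the unit sphere. A closed $q$-ball of radius
less than $1/2$ contains at most one of these three points.

\begin{lemma}
\label{equi}
The maps $h_n$ are equicontinuous with respect to $q$.
\end{lemma}

\begin{proof}
Let $0<\eta<1/8$. The set $A=\{x:q(x,\infty)\geq\eta\}$ is compact in $X$. So
there is $\lambda>0$ such that $d(x,y)\geq2\lambda$ whenever $x,y\in A$ and
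$q(x,y)\geq\eta$. It suffices to consider $n$ so large that $A\subset D(0,n)$ and
$1/n\leq\lambda$. By \eqref{area}, the functions
$\rho_n=\lambda^{-1}g_n\chi_{h_n^{-1}(A)}$ satisfy
$\int\rho_n^2\,d\hausk\leq C$, with $C$ independent of $n$.

Suppose that $S\subset\C$ is a circle and that $h_n(S)$ has $q$-diameter greater
than $4\eta$. Then $h_n(S)$ contains a point $x$ with $q(x,\infty)>2\eta$.
Following $h_n(S)$ from $x$ to the first point at $q$-distance $\eta$ from $x$,
we get an arc in $A$. Hence $\int_S\rho_n\,ds\geq1$, by \eqref{length}.

For $z\in\widehat\C$, consider the circles $\{q(\cdot,z)=t\}$, $\delta<t<1/2$,
that avoid $\infty$. The modulus of this family does not depend on $z$, and it
exceeds $C$ if $\delta$ is small enough. Then $\rho_n$ is not admissible, so one
of the circles $S$ is mapped by $h_n$ into a closed $q$-ball $B$ of radius
$4\eta$. Since the complement of $B$ is connected, $h_n$ maps one of the two
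sides of $S$ into $B$. The side not containing $z$ contains at least two of the
fixed points $0,1,\infty$, so it is not that side. Therefore
$q(h_n(z),h_n(z'))\leq8\eta$ whenever $q(z,z')\leq\delta$.
\end{proof}

The following lemma is the usual combination of the lemmas of Mazur and Fuglede,
cf.\ \cite{HKST}. It will be applied to both $h$ and $h^{-1}$.

\begin{lemma}
\label{limit}
Let each of $Y$ and $Z$ be either $X$ or an open subset of the Euclidean plane,
let $F:Y\to Z$ be continuous, and let $C>0$. Suppose that Borel functions
$g_n\geq0$ on $Y$ satisfy
\begin{equation}
\label{limlength}
d_Z(F(a),F(b))\leq\liminf_{n\to\infty}\int_\gamma g_n\,ds
\end{equation}
for every rectifiable path $\gamma$ in $Y$ with endpoints $a$ and $b$, and
\begin{equation}
\label{limarea}
\limsup_{n\to\infty}\int_Ag_n^2\,d\hausk\leq C\hausk(F(A))
\end{equation}
for every compact $A\subset Y$. Then $\modu(\Gamma)\leq C\modu(F\Gamma)$ for
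every path family $\Gamma$ in $Y$.
\end{lemma}

\begin{proof}
Exhaust $Y$ by compact sets $A_k\subset\operatorname{int}A_{k+1}$. By
\eqref{limarea}, a subsequence of $(g_n)$ converges weakly in every $L^2(A_k)$ to
a Borel function $g:Y\to[0,\infty)$, and $\int_Ag^2\,d\hausk\leq C\hausk(F(A))$
for compact $A$. By inner regularity,
$\int_{F^{-1}(B)}g^2\,d\hausk\leq C\hausk(B)$ for Borel sets $B\subset Z$. Hence
every Borel function $\rho\geq0$ on $Z$ satisfies
\begin{equation}
\label{push}
\int_Y(\rho\circ F)^2g^2\,d\hausk\leq C\int_Z\rho^2\,d\hausk.
\end{equation}

Mazur's lemma gives convex combinations $\tilde g_k$ of the functions $g_n$,
$n\geq k$, with $\|\tilde g_k-g\|_{L^2(A_k)}\leq2^{-k}$. If the numbers $c_k>0$
are small enough, then
$$
w=\sum_k\big(|\tilde g_k-g|+c_kg\big)\chi_{A_k}\in L^2(Y).
$$
Let $\gamma$ be locally rectifiable with $\int_\gamma w\,ds<\infty$, and let
$\beta$ be a compact subpath with endpoints $a$ and $b$. Then $\beta$ lies in
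$A_k$ for large $k$, so $\int_\beta g\,ds<\infty$ and
$\int_\beta|\tilde g_k-g|\,ds\to0$. Now \eqref{limlength} gives
$d_Z(F(a),F(b))\leq\int_\beta g\,ds$. Thus, if $\gamma$ is parametrized by arc
length, $F\circ\gamma$ is locally absolutely continuous with speed at most
$g\circ\gamma$ almost everywhere. In particular,
$$
\int_{F\circ\gamma}\rho\,ds\leq\int_\gamma(\rho\circ F)\,g\,ds.
$$
It follows that if $\rho$ is admissible for $F\Gamma$, then
$(\rho\circ F)g+\epsilon w$ is admissible for $\Gamma$ for every $\epsilon>0$.
Let $\epsilon\to0$ and apply \eqref{push}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
By Lemma \ref{equi}, we may pass to a subsequence along which $h_n$ converges
uniformly to a continuous surjection $h:\widehat\C\to\widehat\C$ with
$h(\infty)=\infty$. Let $\delta_n=\sup q(h_n,h)$. For each $x$, the connected set
$h_n^{-1}(\{q(\cdot,x)\leq\delta_n\})$ contains $h^{-1}(x)$. It is contained in
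$h^{-1}(\{q(\cdot,x)\leq2\delta_n\})$, and hence in any given neighborhood of
$h^{-1}(x)$ for large $n$. So the compact set $h^{-1}(x)$ is connected.

The set $\Omega=h^{-1}(X)\subset\C$ is open, and $h:\Omega\to X$ is proper. Let
$A\subset\Omega$ be compact and $\eta>0$. For large $n$ we have
$h_n(A)\subset N_\eta(h(A))\subset D(0,n)$. So \eqref{length} gives
\eqref{limlength} for $F=h$. Applying \eqref{area} to $h_n(A)$, we also get
$$
\limsup_{n\to\infty}\int_Ag_n^2\,d\hausk\leq K_0\hausk(N_{2\eta}(h(A))).
$$
Letting $\eta\to0$ gives \eqref{limarea} with $C=K_0$. Lemma \ref{limit} now
yields \eqref{weakineq}.
\end{proof}

\section{Invertibility of $h$}
\label{invsection}

In this section and the next, $h:\Omega\to X$ is the map of Theorem \ref{weak}.

\begin{proposition}
\label{homeo}
If $X$ satisfies \eqref{point}, then $h$ is a homeomorphism.
\end{proposition}

\begin{proof}
Let $a\in X$. A path that starts at $a$ and leaves $B(a,R)$ has a subpath in the
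family appearing in \eqref{point}, for every $r<R$. So these paths form a family
of modulus zero. Taking $R=1/k$ and using countable subadditivity, we see that
the family of all non-constant paths starting at $a$ has modulus zero.

Suppose that the continuum $E=h^{-1}(a)$ is not a point. After a rotation of
$\Omega$, its projection to the imaginary axis is an interval $I$ of length
$|I|>0$. Fix $s>0$ with $N_s(E)\subset\Omega$. For $t\in I$, let $\gamma_t$ be
the horizontal segment of length $s$ going right from the rightmost point of $E$
at height $t$. By the Cauchy--Schwarz inequality and Fubini's theorem, the family
$\Gamma=\{\gamma_t\}$ has modulus at least $|I|/s$. But each $h\circ\gamma_t$ is
a non-constant path starting at $a$, so $\modu(h\Gamma)=0$. This contradicts
\eqref{weakineq}. Thus $h$ is a proper continuous bijection, and hence a
homeomorphism.
\end{proof}

\section{Quasiconformality of $f=h^{-1}$}
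\label{qcsection}

Condition \eqref{upper} reverses \eqref{weakineq} for rectangles, and Lemma
\ref{limit} extends this to all path families.

\begin{proposition}
\label{reverse}
If $X$ satisfies \eqref{upper} and \eqref{point}, then $f=h^{-1}$ satisfies
$$
\modu(\Gamma)\leq416K_0\kappa\modu(f\Gamma)
\quad\text{for every path family $\Gamma$ in $X$.}
$$
\end{proposition}

\begin{proof}
Let $R\subset\Omega$ be a closed rectangle with sides $s$ and $3s$. The paths
joining its short sides in $R$ have modulus $1/3$. By \eqref{weakineq}, their
images have modulus at least $1/(3K_0)$. By \eqref{upper}, the paths in $h(R)$
that join the images of the long sides have modulus at most $3K_0\kappa$.

Tile the plane by closed squares of side $s=1/n$. Let $\mathcal S_n$ be the set
of those squares $S$ whose concentric triple $3S$ lies in $\Omega$. The frame
between $S$ and $\partial(3S)$ is the union of four rectangles as above. A path
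from $S$ to $\partial(3S)$ has a subpath that joins the long sides of one of them
within that rectangle. Taking the maximum of four nearly extremal admissible
functions, we get a Borel function $\rho_S\geq0$ on $X$ that vanishes outside
$h(3S)$, satisfies
$$
\int_X\rho_S^2\,d\hausk\leq13K_0\kappa,
$$
and is admissible for the paths that meet both $h(S)$ and $X\setminus h(3S)$. We
check the hypotheses of Lemma \ref{limit} for $F=f$ and the functions
$$
G_n=\sqrt2\,s\sum_{S\in\mathcal S_n}\rho_S.
$$

Let $\gamma$ be a rectifiable path in $X$ with endpoints $a\neq b$. If $n$ is
large, then every square $S$ that meets $f\circ\gamma$ belongs to $\mathcal S_n$,
and $f\circ\gamma$ is not contained in $3S$. So $\int_\gamma\rho_S\,ds\geq1$ for
these squares. They cover a connected set containing $f(a)$ and $f(b)$, so there
are at least $|f(a)-f(b)|/(\sqrt2\,s)$ of them. Hence
$\int_\gamma G_n\,ds\geq|f(a)-f(b)|$, which gives \eqref{limlength}.

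Let $A\subset X$ be compact. Each point lies in at most $16$ of the squares $3S$,
so
\begin{align*}
\int_AG_n^2\,d\hausk
&\leq2s^2\cdot16\cdot13K_0\kappa\cdot
\#\{S\in\mathcal S_n:3S\cap f(A)\neq\emptyset\}\\
&\leq416K_0\kappa\,\hausk(N_{3s}(f(A))).
\end{align*}
Letting $n\to\infty$ gives \eqref{limarea}, and Lemma \ref{limit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is reciprocal, then Theorem \ref{weak} and Propositions \ref{homeo} and
\ref{reverse} show that $f:X\to\Omega$ is a $(2\cdot10^6\kappa)$-QC
homeomorphism. In particular, $\Omega$ is a simply connected domain.

Conversely, let $f:X\to\Omega$ be $K$-QC. The two moduli of a Jordan
quadrilateral in the Euclidean plane have product $1$, as one sees by mapping it
conformally onto a rectangle.\footnote{Allowing the paths to touch the boundary
does not increase these moduli. By the Schoenflies theorem, the quadrilateral is
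$\phi([-1,1]^2)$ for a homeomorphism $\phi$ of the plane. Every path joining its
left and right sides has a subpath that crosses the interior of
$\phi([-1+\epsilon,1-\epsilon]\times[-1-\epsilon,1+\epsilon])$. As
$\epsilon\to0$, the conformal moduli of these quadrilaterals tend to that of the
original one, because the normalized Riemann maps converge uniformly on the
closed disk \cite[Theorem 2.11]{Po}.} So \eqref{upper} and \eqref{lower} hold
with $\kappa=K^2$. Given $a$ and $R$, choose $t>0$ with
$D(f(a),t)\subset f(B(a,R))$. If $0<s<t$, then
$f(\overline B(a,r))\subset D(f(a),s)$ for all small $r$, and the modulus in
\eqref{point} is at most $2\pi K/\log(t/s)$. Letting $s\to0$ proves
\eqref{point}.
\end{proof}

\section{Concluding remarks}
\label{remarks}

Hulls and intrinsic balls play different roles in the construction. Hulls take
care of cusps and thin tubes, where balls have too little area to be counted.
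Intrinsic balls provide the shortest paths that make the continua $T_i$ disjoint.
We never use continuity of $\ell$, or its finiteness outside these balls. This is
why spaces that are not length spaces need no separate treatment.

Condition \eqref{lower} was not used to construct $f$. It is known to hold in
every $X$ \cite{RR,EP}, and it is also known that \eqref{upper} implies
\eqref{point} \cite[Theorem 1.8]{NR2}. Our proof uses neither result.

We have not tried to optimize the constants. The bound $2\cdot10^6\kappa$ may be
compared with the bound $512\cdot10^{18}\kappa^6$ in \cite[Theorem 13.1]{Ra}.
Once a QC map exists, a separate argument lowers the dilatation to $2$
\cite[Theorem 1.5]{Ra}. We do not reprove that refinement, nor the results of
\cite{NR2} on sharp constants, general surfaces and Gromov--Hausdorff
approximation.

\end{document}
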